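# Valuations on star bodies without continuity: extension and integral representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tradacete and Villanueva proved that a radially continuous valuation on star bodies extends to the bounded Borel star sets and is an integral of a function of the radial function. We remove the continuity hypothesis from the extension theorem: every Borel measurable valuation has a unique countably additive extension. We also characterize the valuations that have such an extension. We then prove the integral representation for all valuations of the first Baire class, and in particular for all semicontinuous ones. These Baire class one valuations are exactly the pointwise limits of sequences of continuous valuations. The result is sharp: the representation fails for a bounded, rotation invariant valuation of the second Baire class.

## 1. Introduction

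### Setting

As usual, we identify a star set in $\mathbb R^n$ with its radial function on $S^{n-1}$. Union and intersection become $\vee$ and $\wedge$, and the radial metric becomes the uniform metric.

Let $K$ be any nonempty compact metric space and let $\mathbb R_+=[0,\infty)$. Let $\mathcal C$ and $\mathcal B$ be the cones of continuous and of bounded Borel functions $K\to\mathbb R_+$, with the uniform metric. For $K=S^{n-1}$ these are the star bodies and the bounded Borel star sets. For $\lambda\in\mathbb N$, the subsets $\mathcal C_\lambda$ and $\mathcal B_\lambda$ consist of the functions bounded by $\lambda$.

A *valuation* on $\mathcal C$ or $\mathcal B$ is a real function $V$ satisfying
$$V(f\vee g)+V(f\wedge g)=V(f)+V(g).$$
A pair $(\mu,k)$ *represents* $V:\mathcal C\to\mathbb R$ if $\mu$ is a finite positive Borel measure on $K$, the kernel $k:K\times\mathbb R_+\to\mathbb R$ is Borel, and
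$$V(f)=\int_K k(t,f(t))\,d\mu(t)\tag{1}$$
for all $f\in\mathcal C$, with an absolutely convergent integral. Signed or $\sigma$-finite measures give nothing more, since a density can be absorbed in $k$. A Borel kernel is *Carathéodory* if every $k(t,\cdot)$ is continuous.

A real function on a metric space is of *Baire class one* if it is the pointwise limit of a sequence of continuous functions. All upper or lower semicontinuous real functions are of this class. Pointwise limits of sequences of Baire class one functions are of *Baire class two*.

### Previous results

- Villanueva [V] represented the positive, continuous, rotation invariant valuations on star bodies.
- Tradacete and Villanueva [TV1] proved that every continuous valuation on star bodies extends to a continuous valuation on $\mathcal B$. They obtained an integral formula for simple functions.
- The best known scalar result is [TV2, Theorem 1.1]. It identifies the continuous valuations with the functionals (1) whose kernel is Carathéodory and has an integrable bound on each $K\times[0,\lambda]$. Continuous valuations on Banach lattices are treated in [TV3].
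- Ibáñez-Marcos, Ludwig, Tradacete and Villanueva [ILTV, Theorem 1.1] recently extended the representation to weak\* continuous valuations with values in the positive measures.

All these results assume continuity. On spaces such as $L^p(\mu)$, integral representations of local functionals go back to Drewnowski and Orlicz [DO] in the continuous case, and to Buttazzo and Dal Maso [BD] in the lower semicontinuous case. There the measure is given in advance, and one may multiply by indicator functions. Neither is available on $\mathcal C$.

### New results

If $W$ is a valuation on $\mathcal B$ and $f\in\mathcal B$, then
$$\nu_f(A)=W(f1_A)-W(0)$$
is finitely additive on Borel sets. We call $W$ *countably additive* if every $\nu_f$ is a signed measure. A map $T:\mathcal B\to L^1(\mu)$ is *local* if $Tf=Tg$ almost everywhere on $\{f=g\}$.

Consider the following condition on a valuation $V$ on $\mathcal C$.

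> **(Σ)** If $f\in\mathcal C$ and $u_j\in C(K)$ satisfy $f+u_j\ge0$, $u_iu_j=0$ for $i\ne j$, and $\|u_j\|_\infty\to0$, then
> $$V\Big(f+\sum_j u_j\Big)-V(f)=\sum_j\big(V(f+u_j)-V(f)\big),$$
> and the series on the right converges absolutely.

**Theorem A (extension).** *Let $V$ be a valuation on $\mathcal C$.*

*(a) If $V$ is Borel measurable, then it satisfies (Σ).*

*(b) $V$ extends to a countably additive valuation $\overline V$ on $\mathcal B$ if and only if it satisfies (Σ). Such an extension is unique.*

*(c) In that case there are a Borel probability measure $\mu$ and a local map $T:\mathcal B\to L^1(\mu)$ such that $\overline V(f)=\int Tf\,d\mu$ for all $f\in\mathcal B$.*

For a simple function $f$, part (c) gives $\overline V(f)=\int k_0(t,f(t))\,d\mu$ with $k_0(\cdot,s)=T(s1_K)$. So the formula of [TV1] on simple star sets also holds for every Borel valuation.

**Theorem B (representation).** *For $V:\mathcal C\to\mathbb R$ the following are equivalent.*

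*(i) $V$ is a valuation of Baire class one.*

*(ii) $V$ is represented by a pair $(\mu,k)$ such that every $k(t,\cdot)$ is of Baire class one.*

*(iii) $V$ is the pointwise limit of a sequence of continuous valuations.*

*Moreover, if $(\mu,k)$ is any pair representing $V$, then the following hold.*

*(α) Formula (1) gives $\overline V$ on all of $\mathcal B$.*

*(β) For every $\lambda$ there are a finite set $F_\lambda\subset K$ and $h_\lambda\in L^1(\mu)$ such that $\sup_{s\le\lambda}|k(t,s)|\le h_\lambda(t)$ for almost every $t\notin F_\lambda$.*

*(γ) $V$ is lower semicontinuous if and only if $k(t,\cdot)$ is lower semicontinuous for almost every $t$, and then so is $\overline V$. The same holds for upper semicontinuity and for continuity.*

The continuous case recovers the extension and representation theorems of [TV1, TV2]. Our proofs do not use them.

In the next two statements $K=S^{n-1}$ with $n\ge2$, and $\sigma$ is the rotation invariant probability measure.

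**Theorem C (sharpness).** *The functional $V(f)=\sum_{s\ge0}\sigma(\{f=s\})$ is a bounded, rotation invariant valuation of Baire class two on $\mathcal C$. No pair $(\mu,k)$ represents it.*

**Corollary D.** *The $SO(n)$-invariant valuations of Baire class one on star bodies are exactly the functionals*
$$V(f)=\int_{S^{n-1}}\theta(f(t))\,d\sigma(t),$$
*where $\theta:\mathbb R_+\to\mathbb R$ is locally bounded and of Baire class one. Such a $V$ is upper (lower) semicontinuous if and only if $\theta$ is.*

Finally, the representation of [ILTV] extends beyond weak\* continuity.

**Corollary E.** *Let $Y$ be a compact metric space, and let $Z$ map $\mathcal C$ into the cone $M(Y)_+$ of finite positive measures, with $Z(0)=0$. The following are equivalent.*

1. *For every $g\in C(Y)$, the function $Z_g=\langle Z(\cdot),g\rangle$ is a valuation of Baire class one.*
2. *There are $\mu$ and $U:K\times\mathbb R_+\to M(Y)_+$ such that, for every $g\in C(Y)$, the pair $(\mu,\langle U,g\rangle)$ represents $Z_g$ and each $\langle U(t,\cdot),g\rangle$ is of Baire class one.*

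### Remarks on the statements

Let $t_j\to t_0$ be distinct points of $K$, and let $\mathcal U$ be a free ultrafilter on $\mathbb N$.

1. *Some hypothesis is needed in Theorem A.* The valuation $f\mapsto\lim_{\mathcal U}1_{(0,\infty)}(f(t_j))$ violates (Σ). To see this, take $f=0$ and small disjoint bumps $u_j$ at the points $t_j$.
2. *Countable additivity is the right uniqueness condition.* The nonzero continuous valuation $f\mapsto\lim_{\mathcal U}f(t_j)-f(t_0)$ on $\mathcal B$ vanishes on $\mathcal C$. Thus continuity alone does not determine the extension. The uniqueness in [TV1, Theorem 1.1] must be read as uniqueness given the values constructed there on simple functions.
3. *The sets $F_\lambda$ cannot be omitted.* The valuation equal to $1/f(t_0)$ if $f(t_0)>0$, and to $0$ otherwise, is lower semicontinuous and unbounded on $\mathcal C_1$. So boundedness on bounded sets, the starting point of [TV1], fails in our setting.

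### Sources of ideas and standard tools

Lemma 1 is due to Christensen [C]; we include a proof. Our control measures modify those of [V], and the bisection in Lemma 3 adapts [TV1, Lemma 3.1].

Theorems B and C are modelled on results about affine functions on compact convex sets (see [LMNS]). By theorems of Choquet and Mokobodzki, affine functions of Baire class one satisfy the barycentric formula and are limits of continuous affine functions. Choquet's class two counterexample, built from the atomic part of a measure, suggested Theorem C.

We use the theorems of Lusin and Tietze and the following standard facts. Here $\pi$ denotes projection to $K$, and $P_t$ denotes the section of a set $P$ over $t$.

- **Baire class one** [K, §24]. This class is closed under uniform limits. A function of this class on a nonempty complete metric space has a point of continuity.
- **Linear extension** [D, Theorem 5.1 and its proof]. For a nonempty compact set $E\subset K$ there is a positive linear extension operator $C(E)\to C(K)$ of norm one.
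- **Measurable selection** [K, 18.1 and 21.10]. Let $X$ be Polish, let $P\subset K\times X$ be Borel, and let $\mu$ be a finite Borel measure on $K$. Then $\pi P$ is $\mu$-measurable. Moreover, on a Borel subset of $\pi P$ of full measure in $\pi P$, there is a Borel map into $X$ whose graph lies in $P$.

Restricting a selection to a set where it is bounded gives the following consequence.

> **(S)** Let $P\subset K\times\mathbb R_+$ be Borel. If for each $f\in\mathcal B$ we have $(t,f(t))\notin P$ for almost every $t$, then $\pi P$ is null.

## 2. Proof of Theorem A

Write $\Delta(f,g)=V(f)-V(g)$. We repeatedly use the following rule.

> **(L)** Suppose that at each point of $K$ either $(f,g)=(f',g')$, or both $f=g$ and $f'=g'$. Then $\Delta(f,g)=\Delta(f',g')$.

Indeed, in this situation $f\vee g'=f'\vee g$ and $f\wedge g'=f'\wedge g$. In particular, the identity in (Σ) always holds for finite sums.

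### Measurability implies (Σ)

**Lemma 1.** *Let $m:2^{\mathbb N}\to\mathbb R$ be finitely additive and Borel. Then $m(\mathbb N)=\sum_jm(\{j\})$, with absolute convergence.*

*Proof.* Fix $\varepsilon>0$. For some rational $r$, the Borel set $\{A:|m(A)-r|<\varepsilon\}$ is nonmeagre. It is therefore comeagre in a basic open set. By additivity, there are a tail $M=\{p,p+1,\dots\}$ and $r'\in\mathbb R$ such that
$$G=\{A\subset M:|m(A)-r'|<\varepsilon\}$$
is comeagre in $2^M$.

Fix $D\subset M$. The set $G'=\{A\in G:A\triangle D\in G\}$ is also comeagre. For $A\in G'$,
$$|2m(A\cap D)-m(D)|=|m(A)-m(A\triangle D)|<2\varepsilon .$$
The three maps $\{1,2,3\}^M\to2^M$ given by $x\mapsto x^{-1}(i)$ are continuous and open, so the preimages of $G'$ are comeagre. Hence $M$ has a partition into three members of $G'$. Adding the three corresponding estimates gives $|m(D)|<6\varepsilon$. As $D\subset M$ was arbitrary, both assertions follow. ∎

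For $f$ and $(u_j)$ as in (Σ), the map $A\mapsto f+\sum_{j\in A}u_j$ is continuous from $2^{\mathbb N}$ to $\mathcal C$. By (L), the function $m(A)=\Delta(f+\sum_{j\in A}u_j,f)$ is finitely additive. Lemma 1 now proves (a).

### Control measures

Assume that $V$ satisfies (Σ). For $\lambda\in\mathbb N$ and open $U\subset K$, define
$$\omega_\lambda(U)=\sup\{\Delta(f,g):f,g\in\mathcal C_\lambda,\ \operatorname{supp}(f-g)\subset U\}\in[0,\infty].$$
For an arbitrary set $A$, put $\omega_\lambda(A)=\inf\{\omega_\lambda(U):U\supset A\text{ open}\}$. Clearly $\omega_\lambda$ increases with $\lambda$.

Given $f,g$ with $\operatorname{supp}(f-g)\subset U$, a *cutoff* is a continuous function $\varphi:K\to[0,1]$ that equals $1$ on $\operatorname{supp}(f-g)$ and vanishes outside $U$.

**Lemma 2.** *$\omega_\lambda$ is a measure on the Borel sets.*

*Proof.* Suppose that $S=\operatorname{supp}(f-g)\subset U_1\cup U_2$. Choose a continuous $\varphi:K\to[0,1]$ equal to $0$ near $S\setminus U_1$ and to $1$ near $S\setminus U_2$. Put $h=g+\varphi(f-g)\in\mathcal C_\lambda$. Then $\operatorname{supp}(h-g)\subset U_1$ and $\operatorname{supp}(f-h)\subset U_2$. Thus $\omega_\lambda$ is finitely subadditive on open sets. Since supports are compact, it is countably subadditive on open sets, and so it is an outer measure.

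Now let $U_1,U_2$ be disjoint and open. Let $f_i,g_i\in\mathcal C_\lambda$ satisfy $\operatorname{supp}(f_i-g_i)\subset U_i$, and take cutoffs $\varphi_i$. Two applications of (L), passing through $\varphi_1g_1+\varphi_2f_2$, give
$$\Delta(\varphi_1f_1+\varphi_2f_2,\ \varphi_1g_1+\varphi_2g_2)=\Delta(f_1,g_1)+\Delta(f_2,g_2).$$
Hence $\omega_\lambda(U_1\cup U_2)\ge\omega_\lambda(U_1)+\omega_\lambda(U_2)$. It follows that $\omega_\lambda$ is a metric outer measure, so all Borel sets are measurable. ∎

**Lemma 3.** *The set $F_\lambda=\{t:\omega_\lambda(\{t\})=\infty\}$ is finite, and $\omega_\lambda(K\setminus F_\lambda)<\infty$.*

*Proof.* We claim that there is no infinite sequence of disjoint open sets $U_j$ with $\omega_\lambda(U_j)>1$. Suppose there is. Choose $f_j,g_j\in\mathcal C_\lambda$ with $\operatorname{supp}(f_j-g_j)\subset U_j$ and $\Delta(f_j,g_j)>1$, and choose cutoffs $\varphi_j$.

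For $I=[a,b]$ write $f^I=(f\vee a)\wedge b$. Let $I',I''$ be the two closed halves of $I$. Apply the valuation identity to $f^I$ and the constant function equal to the midpoint of $I$, and do the same for $g^I$. Subtracting gives
$$\Delta(f^I,g^I)=\Delta(f^{I'},g^{I'})+\Delta(f^{I''},g^{I''}).$$
Starting from $[0,\lambda]$, we therefore find nested closed intervals $I_p$ of length $2^{-p}\lambda$ such that
$$\sum_j|\Delta(f_j^{I_p},g_j^{I_p})|=\infty\quad\text{for every }p.$$
Let $c$ be their common point. Divide the indices $j$ into consecutive finite blocks, so that the $p$-th block contributes at least $1$ to the $p$-th series. For $j$ in the $p$-th block, put
$$u_j=\varphi_j(f_j^{I_p}-c),\qquad v_j=\varphi_j(g_j^{I_p}-c).$$
By (L), $\Delta(c+u_j,c+v_j)=\Delta(f_j^{I_p},g_j^{I_p})$. Hence $\sum_j|\Delta(c+u_j,c+v_j)|=\infty$. On the other hand, (Σ) applies at the constant function $c$ to both $(u_j)$ and $(v_j)$. So $\sum_j|\Delta(c+u_j,c)|$ and $\sum_j|\Delta(c+v_j,c)|$ are finite. This contradiction proves the claim.

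Every infinite subset of $K$ meets all members of some infinite sequence of disjoint open sets. Therefore $F_\lambda$ is finite.

Every point outside $F_\lambda$ has a neighbourhood of finite measure, so compact subsets of $K\setminus F_\lambda$ have finite measure. If $\omega_\lambda(K\setminus F_\lambda)=\infty$, we can thus inductively choose open sets $U_j$ with $\omega_\lambda(U_j)>1$ and
$$\overline{U_j}\subset K\setminus\big(F_\lambda\cup\overline{U_1}\cup\dots\cup\overline{U_{j-1}}\big).$$
This again contradicts the claim. ∎

In particular, for Borel sets $A_j$,
$$A_j\downarrow\emptyset\quad\Longrightarrow\quad\omega_\lambda(A_j)\to0.\tag{2}$$

The next lemma replaces the support of $f-g$ by the smaller set $\{f\ne g\}$.

**Lemma 4.** *For $f,g\in\mathcal C_\lambda$ we have $|V(f)-V(g)|\le\omega_\lambda(\{f\ne g\})$.*

*Proof.* For $j\ge0$, let $\psi_j$ be the piecewise linear hat function that equals $1$ at $2^{-j}\lambda$ and vanishes outside $(2^{-j-1}\lambda,2^{-j+1}\lambda)$. These functions sum to $1$ on $(0,\lambda]$.

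Put $u=f-g$ and $u_j=\psi_j(|u|)u$. Then $u=\sum_j u_j$, $\|u_j\|_\infty\to0$, and $u_iu_j=0$ when $|i-j|\ge2$. Adding any subsum of the $u_j$ to $g$ gives a function in $\mathcal C_\lambda$. Define
$$e=\sum_ju_{2j},\qquad e_N=\sum_{j\le N}u_{2j},\qquad w_N=\sum_{j\le2N}u_j .$$
For $j<N$ we have $e_N=e$ on $\{u_{2j+1}\ne0\}$. Adding first the even terms and then the odd terms, we obtain from (L)
$$\Delta(g+w_N,g)=\sum_{j\le N}\Delta(g+u_{2j},g)+\sum_{j<N}\Delta(g+e+u_{2j+1},g+e).$$
By (Σ), the right side tends to $\Delta(g+e,g)+\Delta(f,g+e)=\Delta(f,g)$. Finally,
$$\operatorname{supp}w_N\subset\{|u|\ge2^{-2N-1}\lambda\}\subset\{f\ne g\},$$
so the left side has absolute value at most $\omega_\lambda(\{f\ne g\})$. ∎

### Existence of the extension

Let $f\in\mathcal B_\lambda$. Apply Lusin's theorem to the finite measure $\omega_\lambda|_{K\setminus F_\lambda}$. Add the finite set $F_\lambda$ to the resulting compact set, and apply Tietze's theorem. This gives $f_j\in\mathcal C_\lambda$ with $\omega_\lambda(\{f_j\ne f\})\to0$.

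By Lemma 4, the limit
$$\overline V(f)=\lim_jV(f_j)$$
exists and does not depend on the sequence. It does not depend on $\lambda$ either: for $\lambda'>\lambda$, the same construction gives $f_j\in\mathcal C_\lambda$ with $\omega_{\lambda'}(\{f_j\ne f\})\to0$.

Clearly $\overline V$ extends $V$, and $\overline V\ge0$ if $V\ge0$. If $f_j,g_j$ approximate $f,g$ in this sense, then $f_j\vee g_j$ and $f_j\wedge g_j$ approximate $f\vee g$ and $f\wedge g$. So $\overline V$ is a valuation. Passing to the limit in Lemma 4 gives
$$|\overline V(f)-\overline V(g)|\le\omega_\lambda(\{f\ne g\})\qquad(f,g\in\mathcal B_\lambda).\tag{3}$$
In particular, $|\nu_f(A)|\le\omega_\lambda(A)$. By (2), $\overline V$ is countably additive.

Let $\mu$ be any Borel probability measure with $\omega_\lambda\ll\mu$ for all $\lambda$. One exists by Lemma 3: combine the measures $\omega_\lambda|_{K\setminus F_\lambda}$ with point masses on $\bigcup_\lambda F_\lambda$. Define
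$$Tf=V(0)+\frac{d\nu_f}{d\mu}.\tag{4}$$
The measures $\nu_f$ and $\nu_g$ agree on subsets of $\{f=g\}$, so $T$ is local. Also $\int Tf\,d\mu=\overline V(f)$. This proves (c).

### Uniqueness

It suffices to show that a countably additive valuation $W$ on $\mathcal B$ that vanishes on $\mathcal C$ is zero. Let $\nu_f$ denote the measures associated with $W$.

Fix $g\in\mathcal C$ and a nonempty compact set $E$, and write $d=\operatorname{dist}(\cdot,E)$. Choose continuous $\varphi_j:K\to[0,1]$ equal to $1$ on $\{d\le2^{-j-1}\}$ and to $0$ on $\{d\ge2^{-j}\}$. The sets $R_j=\{2^{-j-1}<d<2^{-j}\}$ are disjoint, so $h=\sum_jg\varphi_j1_{R_j}$ belongs to $\mathcal B$, and $\nu_h(R_j)\to0$. Therefore
$$0=W(g\varphi_j)=\nu_g(\{d\le2^{-j-1}\})+\nu_h(R_j)\longrightarrow\nu_g(E).$$

Now let $f\in\mathcal B$. By Tietze's theorem and the preceding paragraph, $\nu_f(E)=0$ whenever $E$ is compact and $f|_E$ is continuous. Lusin's theorem for $|\nu_f|$ gives $W(f)=\nu_f(K)=0$.

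### Necessity of (Σ)

Suppose that $V$ has a countably additive extension. With the notation of (Σ), put $u=\sum_j u_j$. Then
$$\Delta(f+u_j,f)=(\nu_{f+u}-\nu_f)(\{u_j\ne0\}),\qquad \Delta(f+u,f)=(\nu_{f+u}-\nu_f)(\{u\ne0\}).$$
Countable additivity gives (Σ). This completes the proof of Theorem A. ∎

## 3. Two consequences

**Lemma 5.** *If $(\mu,k)$ represents $V$, then $V$ is a valuation satisfying (Σ), and statements (α) and (β) of Theorem B hold.*

*Proof.* The valuation identity holds pointwise under the integral, and (Σ) follows from countable additivity of the integral. Subtracting the integrable function $k(\cdot,0)$, we may assume that $k(\cdot,0)=0$.

The pair $(\mu,|k|)$ also represents a valuation $V'$ satisfying (Σ). Let $\omega_\lambda$ and $F_\lambda$ be associated with $V'$.

Let $f\in\mathcal B_\lambda$, and let $E\subset K\setminus F_\lambda$ be a compact set with $f|_E$ continuous. Choose $g\in\mathcal C_\lambda$ equal to $f$ on $E$ and to $0$ on $F_\lambda$. By Lemma 4,
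$$\int_E|k(t,f(t))|\,d\mu\le V'(g)\le\omega_\lambda(K\setminus F_\lambda)<\infty .$$
By Lusin's theorem and the finiteness of $F_\lambda$, the function $k(\cdot,f(\cdot))$ is integrable. So (1) defines a countably additive valuation on $\mathcal B$. By uniqueness it equals $\overline V$, which is (α).

The same applies to $V'$. Hence (3) gives $\int_A|k(t,f(t))|\,d\mu\le\omega_\lambda(A)$ for all Borel sets $A$ and all $f\in\mathcal B_\lambda$. Let $h_\lambda$ be a Borel density of the $\mu$-absolutely continuous part of $\omega_\lambda|_{K\setminus F_\lambda}$. Then $|k(t,f(t))|\le h_\lambda(t)$ for almost every $t\notin F_\lambda$. Now (β) follows by applying (S) to
$$\{(t,s):t\notin F_\lambda,\ s\le\lambda,\ |k(t,s)|>h_\lambda(t)\}.\qquad∎$$

For a nonempty compact set $E\subset K$, let $\mathcal C_\lambda(E)$ be the complete metric space of continuous functions $E\to[0,\lambda]$. For $g\in\mathcal C_\lambda(E)$, let $V_E(g)$ be the value of $\overline V$ at the extension of $g$ by zero.

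**Lemma 6.** *If the valuation $V$ is of Baire class one, then so is $V_E$ on $\mathcal C_\lambda(E)$. The same holds for lower semicontinuity.*

*Proof.* In both cases $V$ is Borel, so $\overline V$ exists. Let $R:C(E)\to C(K)$ be a positive extension operator of norm one, and put $\varphi_j=(1-j\operatorname{dist}(\cdot,E))\vee0$. By (3) and (2),
$$\sup_{g\in\mathcal C_\lambda(E)}|V_E(g)-V(\varphi_jRg)|\le\omega_\lambda(\{0<\operatorname{dist}(\cdot,E)<1/j\})\longrightarrow0 .$$
The maps $g\mapsto\varphi_jRg$ are continuous, and both properties are preserved by uniform limits. ∎

## 4. Constructing a kernel for a local map

Fix a finite Borel measure $\mu$ and a local map $T:\mathcal B\to L^1(\mu)$. We use real-valued Borel representatives of the functions $Tf$.

Let $\mathcal J$ be the countable family of nonempty intervals $(a,b)\cap\mathbb R_+$ with $a,b\in\mathbb Q$. Let $\mathcal J_\lambda$ consist of those contained in $[0,\lambda)$.

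We say that $T$ *splits* if there are $\lambda\in\mathbb N$, $\varepsilon>0$, a Borel set $P\subset K\times[0,\lambda)$ with $\mu(\pi P)>0$, and functions $f_J^\pm\in\mathcal B_\lambda$ for $J\in\mathcal J_\lambda$, such that
$$f_J^\pm(t)\in P_t\cap J\quad\text{and}\quad Tf_J^+(t)-Tf_J^-(t)>\varepsilon\tag{5}$$
for almost every $t$ with $P_t\cap J\ne\emptyset$.

**Proposition 7.** *If $T$ does not split, then there is a kernel $k$ such that $Tf=k(\cdot,f(\cdot))$ almost everywhere for each $f\in\mathcal B$. It can be chosen to be the pointwise limit of a sequence of Carathéodory kernels.*

*Proof.* **Step 1: a piece of small oscillation.** Let $\varepsilon>0$, and let $P\subset K\times\mathbb R_+$ be Borel with $\mu(\pi P)>0$. We claim that there are $J\in\mathcal J$, a Borel set $A\subset\{t:P_t\cap J\ne\emptyset\}$ of positive measure, and a Borel function $q:K\to\mathbb R$ such that, for every $f\in\mathcal B$,
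$$|Tf-q|\le\varepsilon\quad\text{a.e. on }\{t\in A:f(t)\in P_t\cap J\}.\tag{6}$$

Choose $\lambda$ such that $P'=P\cap(K\times[0,\lambda))$ has a non-null projection. For $J\in\mathcal J_\lambda$, measurable selection gives a Borel subset $A_J$ of full measure in $\{t:P_t\cap J\ne\emptyset\}$, and $f_J\in\mathcal B_\lambda$ with $f_J(t)\in P_t\cap J$ on $A_J$. For $g\in\mathcal B_\lambda$, put
$$D_J(g)=\{t\in A_J:g(t)\in P_t\cap J,\ |Tg(t)-Tf_J(t)|>\varepsilon\}.$$

Given $g_1,g_2,\dots\in\mathcal B_\lambda$, define $g$ to be $g_i$ on $D_J(g_i)\setminus\bigcup_{l<i}D_J(g_l)$, and $0$ elsewhere. By locality, $D_J(g)$ contains every $D_J(g_i)$ up to a null set. Consequently some $g_J$ maximizes $\mu(D_J(g))$, and every $D_J(g)$ is contained in $D_J(g_J)$ up to a null set.

Suppose that $A_J\setminus D_J(g_J)$ is null for every $J\in\mathcal J_\lambda$. Put $(f_J^+,f_J^-)=(g_J,f_J)$ where $Tg_J>Tf_J$, and $(f_J^+,f_J^-)=(f_J,g_J)$ elsewhere. By locality, these functions satisfy (5) for $P'$. Then $T$ splits, contrary to assumption.

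Hence $A=A_J\setminus D_J(g_J)$ has positive measure for some $J$. Take $q=Tf_J$. Then (6) holds for $f\in\mathcal B_\lambda$. For general $f$, apply this to $f\wedge\lambda$ and use locality.

**Step 2: exhaustion.** Fix $\varepsilon>0$. We define decreasing Borel sets $P^\xi$ with closed sections, indexed by countable ordinals. Start with $P^0=K\times\mathbb R_+$ and take intersections at limit ordinals. If $\pi P^\xi$ is null, stop. Otherwise take $J_\xi,A_\xi,q_\xi$ from Step 1 applied to $P^\xi$, and put
$$D_\xi=P^\xi\cap(A_\xi\times J_\xi),\qquad P^{\xi+1}=P^\xi\setminus D_\xi .$$

If $\xi<\eta$ and $J_\xi=J_\eta$, then $A_\xi\cap A_\eta=\emptyset$. Indeed, $P^\eta_t$ misses this interval for $t\in A_\xi$ and meets it for $t\in A_\eta$. Since all the $A_\xi$ have positive measure, each member of $\mathcal J$ is used only countably often. So the construction stops at a countable ordinal $\alpha$.

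Let $N$ be a Borel null set containing $\pi P^\alpha$. The countably many disjoint Borel sets $D_\xi$ cover $(K\setminus N)\times\mathbb R_+$. For $t\notin N$, define $k_\varepsilon(t,s)=q_\xi(t)$ when $(t,s)\in D_\xi$. By (6),
$$|Tf-k_\varepsilon(\cdot,f(\cdot))|\le\varepsilon\quad\text{a.e., for each }f\in\mathcal B.\tag{7}$$

**Step 3: Carathéodory approximation of $k_\varepsilon$.** Re-enumerate the pieces and their data as $D_i,J_i,q_i$ with $i\in\mathbb N$, adding empty pieces if necessary. Write $J_i$ as an increasing union of compact intervals $J_{i,p}$. Put $D_{i,p}=D_i\cap(K\times J_{i,p})$; this set has compact sections. Define
$$d_{i,p}(t,s)=\min\{1,\operatorname{dist}(s,(D_{i,p})_t)\},$$
with value $1$ if the section is empty.

This function is $1$-Lipschitz in $s$. It is $\mu$-measurable in $t$, because for $r\le1$ the set $\{t:d_{i,p}(t,s)<r\}$ is the projection of a Borel set. Enlarge $N$ so that all the functions $d_{i,p}(\cdot,s)$ with $s$ rational are Borel on $K\setminus N$. Then all $d_{i,p}$ are Borel on $(K\setminus N)\times\mathbb R_+$. On this set, define
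$$c_p(t,s)=\sum_{i\le p}q_i(t)\prod_{l\le p,\ l\ne i}\frac{d_{l,p}(t,s)}{d_{i,p}(t,s)+d_{l,p}(t,s)} .$$
The denominators are positive because the sections are closed and disjoint. Set $c_p=k_\varepsilon=0$ on $N\times\mathbb R_+$.

Each $c_p$ is Carathéodory. If $t\notin N$, $i\le p$ and $(t,s)\in D_{i,p}$, then $c_p(t,s)=q_i(t)$. Hence $c_p\to k_\varepsilon$ everywhere.

**Step 4: passage to the limit.** Write $k^j=k_{2^{-j}}$. By (7) and (S), for all $t$ outside a Borel null set,
$$|k^{j+1}(t,s)-k^j(t,s)|\le2^{1-j}\quad\text{for all }s\text{ and }j.$$
Set all the kernels and their approximants equal to zero over this null set. Then $k^j$ converges uniformly to a Borel kernel $k$. By (7), $Tf=k(\cdot,f(\cdot))$ almost everywhere for each $f\in\mathcal B$.

By Step 3 there are Carathéodory kernels $e_{0,p}\to k^1$ and, for $j\ge1$, $e_{j,p}\to k^{j+1}-k^j$ as $p\to\infty$. By truncation we may assume $|e_{j,p}|\le2^{1-j}$ for $j\ge1$. The Carathéodory kernels $\sum_{j=0}^pe_{j,p}$ then converge pointwise to $k$. ∎

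## 5. Proof of Theorem B

Statements (α) and (β) were proved in Lemma 5, and (iii) clearly implies (i). We show that each of (i) and (ii) yields a local map $T$ that does not split and satisfies $\overline V(f)=\int Tf\,d\mu$. We then show that such a map yields both (ii) and (iii).

**Assume (i).** Take $\mu$ and $T$ from (4), and suppose that $T$ splits. By Lusin's theorem there is a compact set $E\subset\pi P$ with $\mu(E)>0$ such that:

- $E$ avoids all the exceptional null sets in (5);
- every $f_J^\pm|_E$ is continuous;
- the indicator function of each member of a fixed countable base of $K$ has continuous restriction to $E$.

By the last property, $E$ has a base of relatively clopen sets.

Let $\mathcal D$ be the set of $g\in\mathcal C_\lambda(E)$ whose graph lies in $P$. It is nonempty, since it contains $f^+_{[0,\lambda)}|_E$.

Let $g\in\mathcal D$ and $\delta>0$. Partition $E$ into finitely many relatively clopen sets $E_i$ such that $g(E_i)\subset J_i$ for intervals $J_i\in\mathcal J_\lambda$ of length less than $\delta$. For $t\in E_i$ we have $g(t)\in P_t\cap J_i$, so (5) applies. Define $g^\pm=f_{J_i}^\pm$ on $E_i$. Then $g^\pm\in\mathcal D$ and $\|g^\pm-g\|_\infty<\delta$. By locality,
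$$V_E(g^+)-V_E(g^-)=\sum_i\int_{E_i}(Tf_{J_i}^+-Tf_{J_i}^-)\,d\mu\ge\varepsilon\mu(E).$$
Thus the restriction of $V_E$ to the complete metric space $\overline{\mathcal D}$ has no point of continuity. But it is of Baire class one by Lemma 6, a contradiction. So $T$ does not split.

**Assume (ii).** Put $Tf=k(\cdot,f(\cdot))$. By Lemma 5, this is a local map into $L^1(\mu)$ whose integral is $\overline V$. If $T$ splits, choose $t\in\pi P$ outside all the exceptional sets in (5). Then $k(t,\cdot)$ has oscillation greater than $\varepsilon$ on every nonempty set $P_t\cap J$ with $J\in\mathcal J_\lambda$. Its restriction to $\overline{P_t}$ therefore has no point of continuity, which contradicts (ii).

**Deduction of (ii) and (iii).** In either case, Proposition 7 gives a representing pair $(\mu,k)$ and Carathéodory kernels $c_p\to k$. In particular, (ii) holds.

To obtain (iii), we truncate the $c_p$. Set $k$ and the $c_p$ equal to zero over a suitable Borel null set. We may then assume that (β) holds for every $t\notin F_\lambda$, with $h_\lambda$ finite, nonnegative and Borel. We may also assume that $h_\lambda$ and $F_\lambda$ increase with $\lambda$. Define
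$$b_p(t,j)=h_{j+1}(t)+p\,1_{F_{j+1}}(t)\qquad(j=0,1,2,\dots),$$
and extend $b_p(t,\cdot)$ affinely to each interval $[j,j+1]$. Put $c_p'=(-b_p)\vee(c_p\wedge b_p)$.

For fixed $(t,s)$ we have $b_p(t,s)\ge|k(t,s)|$ for all large $p$. Hence $c'_p\to k$ pointwise. Moreover,
$$|c_p'(t,s)|\le h_{\lambda+1}(t)+p\,1_{F_{\lambda+1}}(t)\qquad(s\le\lambda).$$
By dominated convergence, $V_p(f)=\int c_p'(t,f(t))\,d\mu$ is a continuous valuation. For $f\in\mathcal C_\lambda$, dominated convergence outside $F_{\lambda+1}$ and pointwise convergence on this finite set give $V_p(f)\to V(f)$. This proves (iii).

**Proof of (γ).** Suppose that almost every $k(t,\cdot)$ is lower semicontinuous. On $\mathcal B_\lambda$, apply Fatou's lemma outside $F_\lambda$, using (β), and treat the finitely many remaining points directly. By (α), $\overline V$ is lower semicontinuous, and hence so is $V$.

Conversely, let $V$ be lower semicontinuous. The set of $t$ for which $k(t,\cdot)$ is not lower semicontinuous is the union, over $\lambda,p\in\mathbb N$, of the projections of the Borel sets
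$$\big\{(t,s,s_1,s_2,\dots):\ s,s_j\in[0,\lambda],\ |s_j-s|\le1/j,\ k(t,s_j)\le k(t,s)-1/p\ \text{ for all }j\big\}.$$
Suppose that one of these projections is not null. Measurable selection and Lusin's theorem give a compact set $E$ with $\mu(E)>0$, and $g,g_j\in\mathcal C_\lambda(E)$, such that $g_j\to g$ uniformly and
$$k(t,g_j(t))\le k(t,g(t))-1/p\qquad(t\in E).$$
By (α), $V_E(g_j)\le V_E(g)-\mu(E)/p$ for all $j$. This contradicts Lemma 6.

Applying the result to $-V$ gives the upper semicontinuous case. The two cases together give the continuous case. ∎

## 6. Sharpness and applications

### Proof of Theorem C

Define $V$ on all of $\mathcal B$ by the stated formula. It is the total mass of the atoms of the image measure $f_*\sigma$, so it takes values in $[0,1]$ and is rotation invariant. It is a valuation because
$$(f\vee g)_*\sigma+(f\wedge g)_*\sigma=f_*\sigma+g_*\sigma .$$
Let $H_f$ be the union of the level sets of $f$ of positive measure. Then $\nu_f(A)=-\sigma(A\setminus H_f)$. Thus $V$ is the countably additive extension of its restriction to $\mathcal C$.

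On $\mathcal C$, the function $V$ is the increasing limit of
$$M_p(f)=\sup\{\sigma(f^{-1}(S)):S\subset[0,\|f\|_\infty],\ 1\le|S|\le p\}.$$
Each $M_p$ is upper semicontinuous. To see this, let $f_j\to f$ uniformly, and let $S_j$ be admissible sets with $\sigma(f_j^{-1}(S_j))\ge c$. Along a subsequence, $S_j$ converges in the Hausdorff metric to a set $S$ that is admissible for $f$. Then $\limsup_jf_j^{-1}(S_j)\subset f^{-1}(S)$, so $\sigma(f^{-1}(S))\ge c$. Hence $V$ is of Baire class two on $\mathcal C$.

Suppose that $(\mu,k)$ represents $V$. By Lemma 5, formula (1) holds on $\mathcal B$. For a constant function $s$ we have $\nu_s=0$. So for each $s$, we have $k(t,s)=k(t,0)$ for $\mu$-almost every $t$.

Let $g(t)=1+\langle t,e_1\rangle$. By Fubini's theorem and translation invariance of Lebesgue measure,
$$k(t,s+g(t))=k(t,0)\quad\text{for }(\mu\otimes ds)\text{-almost every }(t,s)\in K\times\mathbb R_+.$$
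Therefore $V(s+g)=V(0)=1$ for almost every $s\ge0$. But all level sets of $g$ are $\sigma$-null, so $V(s+g)=0$ for every $s$. This is a contradiction. ∎

### Proof of Corollary D

By Theorem B, each such $\theta$ defines an invariant valuation of Baire class one.

Conversely, let $V$ be an invariant valuation of Baire class one. Its control measures $\omega_\lambda$ are invariant. Hence the finite sets in Lemma 3 are empty, and each $\omega_\lambda$ is a multiple of $\sigma$. We may therefore take $\mu=\sigma$ in (4).

By uniqueness, $\overline V$ is invariant. Thus $T(f\circ R)=(Tf)\circ R$ for every $R\in SO(n)$. The proof of Theorem B gives a kernel $k$ for $T$ whose sections are of Baire class one. For each $R$ and each $f\in\mathcal B$,
$$k(t,f(Rt))=k(Rt,f(Rt))\quad\text{for almost every }t.$$
Since $f\circ R$ ranges over $\mathcal B$, (S) shows that $k(t,\cdot)=k(Rt,\cdot)$ for almost every $t$.

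The set of pairs $(R,t)$ for which this equality fails is the projection of a Borel set. It is therefore measurable for the completed product of Haar measure and $\sigma$. By Fubini's theorem, there is $t_0$ such that $k(Rt_0,\cdot)=k(t_0,\cdot)$ for almost every $R$.

Put $\theta=k(t_0,\cdot)$. The map $R\mapsto Rt_0$ sends Haar measure to $\sigma$, so $k(t,\cdot)=\theta$ for almost every $t$. By (β), $\theta$ is locally bounded. The assertion about semicontinuity is (γ). ∎

### Proof of Corollary E

Statement 2 implies statement 1 by Theorem B.

Assume statement 1. Let $Q$ be a countable dense $\mathbb Q$-linear subspace of $C(Y)$ containing $1$. Choose one probability measure $\mu$ that dominates all the control measures of all $Z_g$ with $g\in Q$. Let $T_g$ be given by (4), and let $k_g$ be its kernel from the proof of Theorem B.

By uniqueness of the extension, $g\mapsto T_gf$ is $\mathbb Q$-linear for each $f\in\mathcal B$. If $g\ge0$, then $\overline{Z_g}\ge0$ and $Z_g(0)=0$, so $T_gf\ge0$. Apply (S) to these countably many relations, and set all $k_g$ equal to zero over a Borel null set containing the exceptional points. Then $g\mapsto k_g(t,s)$ is $\mathbb Q$-linear and positive on $Q$ for every $(t,s)$.

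In particular, $|k_g|\le\|g\|_\infty k_1$. By the Riesz representation theorem, there is $U(t,s)\in M(Y)_+$ with $\langle U(t,s),g\rangle=k_g(t,s)$ for all $g\in Q$.

For $g\in C(Y)$, choose $g_j\in Q$ converging uniformly to $g$. Then $k_{g_j}/(1+k_1)$ converges uniformly to $\langle U,g\rangle/(1+k_1)$. Hence $\langle U,g\rangle$ is Borel and has sections of Baire class one. By dominated convergence, the pair $(\mu,\langle U,g\rangle)$ represents $Z_g$. ∎
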